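\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{Semigroup C*-algebras and subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $K$-theory of the left regular C*-algebra of an arbitrary subsemigroup of $\Z^n$, finitely generated or not, from a subshift carried by its boundary. For $n=2$ we find all groups that occur as $K_0$. For every $n$ we find all groups that occur as the torsion subgroup of $K_0$ or of $K_1$.
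\end{abstract}
\maketitle

\section{Introduction}

A subsemigroup $S$ of $\Z^n$ acts on $\ell^2S$ by isometries $\lambda(s)$, which generate the left regular C*-algebra $C^*_\lambda S$. Cuntz \cite{Cu} determined its $K$-theory when $S$ is finitely generated, has enveloping group $\Z^2$ and has no non-zero invertible elements. He found $K_0=\Z\oplus S/F$ and $K_1=0$, where $F$ is the sum of the two one-dimensional faces of $S$. The group $S/F$ is finite.

The purpose of this article is to remove these hypotheses and to see which new groups appear. A general semigroup need not have any one-dimensional faces. However, in suitable coordinates every proper generating subsemigroup of $\Z^2$ is the set of points on or above the graph of a subadditive function $\Z\to\Z$. The increments of this function form a bi-infinite word $w$ in a finite alphabet. Let $D(w)$ be the group of coinvariants of the subshift generated by $w$, and let $u$ be the class of the constant function $1$. We show in Theorem \ref{two} that
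$$K_0(C^*_\lambda S)\cong\Z[1]\oplus D(w)/\langle u,[w]\rangle ,$$
and that $K_1(C^*_\lambda S)$ is $0$ or $\Z$, with a criterion that decides between the two. Cuntz's formula comes from words that are eventually periodic in both directions.

Subadditivity is a strong restriction on $w$, so the formula does not by itself tell which groups occur. Theorem \ref{range} answers this question. The possible groups $K_0/\Z[1]$ are exactly the countable abelian groups whose torsion subgroup embeds in $(\Q/\Z)^2$, and each of them comes from a subsemigroup of $\N^2$. Since $K_1$ vanishes for subsemigroups of $\N^2$, this gives the whole range of $K$-theory for them.

The formula is a special case of Theorem \ref{general}, which holds for all $n$ and expresses $K_*(C^*_\lambda S)$ through a map from an $(n-1)$-dimensional tiling space to $\T^n$. We use it to list the possible torsion subgroups in every dimension (Theorem \ref{torsion}). The torsion of $K_0$ is unrestricted from $n=3$ on. The torsion of $K_1$ runs through the subgroups of $(\Q/\Z)^3$ for $n=3$ and is unrestricted from $n=4$ on. For $n\ge3$ we do not determine the range of the $K$-groups themselves.

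Apart from \cite{Cu}, the closest earlier computations are those of Ji and Kaminker \cite{JK} for irrational half-planes and of Park and Schochet \cite{PS} for plane cones. Thiang \cite{Th} treats quarter-planes whose boundary is altered in a finite region. The general formulas for semigroup C*-algebras in \cite{CEL}, \cite{Li} use the independence condition, which typically fails here. We work with the usual dynamical model for Toeplitz algebras, see \cite{MR}, \cite{Sa}. Its description by pairs consisting of a word and an integer was used by Arjunan, Sruthymurali and Sundar \cite{ASS} for $\N^2$-invariant subsets of $\Z^2$, in a study of KMS states. The subadditivity condition is a two-sided version of the notion of a prefix normal word of Fici and Lipt\'ak \cite{FL}, see also \cite{CLR}. In the last section we use the connection between torsion and abelian group extensions found by Glasner and Host \cite{GH}.

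\section{The boundary of a semigroup}

All semigroups contain $0$. We replace $\Z^n$ by $S-S$, so that $S$ generates $\Z^n$. If $S=\Z^n$, then $C^*_\lambda S=C(\T^n)$. If $n=1$ and $S\neq\Z$, then $C^*_\lambda S$ is the Toeplitz algebra \cite{Cu}. Unless otherwise stated, we therefore assume
$$n=d+1\ge 2,\qquad S-S=\Z^n,\qquad S\ne\Z^n .$$
We call $S$ \emph{pointed} if the closed convex cone it generates contains no line. Subsemigroups of $\N^n$ are pointed, and so are the semigroups considered in \cite{Cu}.

\begin{lemma}\label{graph}
After a change of basis in $\Z^n$,
$$S=\{(k,m)\in\Z^d\times\Z : m\ge f(k)\},$$
where $f:\Z^d\to\Z$ satisfies $f(0)=0$ and $f(k+l)\le f(k)+f(l)$. Conversely, each such $f$ defines a proper generating subsemigroup of $\Z^n$.
\end{lemma}

\begin{proof}
Every finite set $\{s_i-t_i\}$ with $s_i,t_i\in S$ is moved into $S$ by adding $\sum t_i$. Let $J$ be the set of $e\in S$ such that $e\pm e_i\in S$ for all standard basis vectors $e_i$. Then $J+S\subset J$, and $J$ contains a translate of $\{0,e_1,e_2,e_1+e_2\}$. Hence there is $z$ with $z,z+e_1\in J$ and $z_2\neq0$. Put $N=|z_2|$ and $e=Nz+e_1$. Then $e\in J$, and $e$ is primitive because its first two coordinates are $Nz_1+1$ and $\pm N^2$.

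Since $e\in J$, we have $v+\|v\|_1e\in S$ for all $v\in\Z^n$. Thus every line $v+\Z e$ meets $S$ in a non-empty set which is stable under addition of $e$. If $S$ contained the whole line, then adding $-v+\|v\|_1e$ would give $-e\in S$, and so $S=\Z^n$. We take $e$ as the last basis vector and obtain $f$. Closure under addition is equivalent to subadditivity, and together with $0\in S$ it gives $f(0)=0$. The converse is clear.
\end{proof}

We fix such coordinates. Let $x$ be a map from $\Z^d$ to a finite set. A function $\varphi$ on $\Z^d$ is \emph{$x$-local} if, for some finite set $B$, the value $\varphi(k)$ depends only on the pattern $(x_{k+l})_{l\in B}$. The group $R(x)$ of integer-valued $x$-local functions is identified with $C(X(x),\Z)$, where $X(x)$ is the closure of the orbit of $x$ under the shift $\sigma$.

For a subshift $Y$, let $D(Y)$ be the quotient of $C(Y,\Z)$ by the span of the functions $\varphi\circ\sigma^k-\varphi$. Put $D(x)=D(X(x))$. The class of the constant function $1$ is always denoted by $u$.

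\begin{definition}
The \emph{boundary word} of $S$ is $w=(w^1,\dots,w^d)$, where $w^i_k=f(k+e_i)-f(k)$. We write $X=X(w)$.
\end{definition}

The word $w$ takes finitely many values, since $-f(-e_i)\le w^i\le f(e_i)$. A point of $X$ is the family of increments of a unique function $g:\Z^d\to\Z$ with $g(0)=0$, and we identify it with $g$. The shift becomes $(\sigma^kg)(l)=g(k+l)-g(k)$. Extend each $g$ to $\R^d$ by multilinear interpolation on the unit cubes. We define the \emph{hull} $\cH$ of $S$ and a map $\pi:\cH\to\T^n=\R^n/\Z^n$ by
$$\cH=(X\times\R^d)\big/\big((\sigma^kg,\xi)\sim(g,\xi+k)\big),\qquad \pi[g,\xi]=(\xi,g(\xi)).$$
The space $\cH$ is compact, connected and $d$-dimensional.

We use the standard identification of the integral \v Cech cohomology of $\cH$ with $H^*(\Z^d,C(X,\Z))$, see \cite{FH}. In particular $H^d(\cH)=D(w)$. A class $\theta\in H^1(\T^n)=\Hom(\Z^n,\Z)$ pulls back to the cocycle $(k,g)\mapsto\theta(k,g(k))$. Taking products of $d$ of the coordinate classes shows that, up to signs,
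\begin{equation}\label{top}
\pi^*\text{ maps the standard basis of }H^d(\T^n)\text{ to }u,[w^1],\dots,[w^d].
\end{equation}

\begin{lemma}\label{pointed}
If $S$ is pointed, then $\pi^*:H^j(\T^n)\to H^j(\cH)$ is injective for $j\le d$.
\end{lemma}

\begin{proof}
A non-zero class of degree $j\le d$ has a non-zero product with some monomial of degree $d-j$. So we may assume $j=d$.

Suppose that $mu=\sum k_i[w^i]$. The function $l\mapsto f(l+k)-f(l)-m$ has class $0$ in $D(w)$, so it is a finite sum of functions $\varphi(\,\cdot+e_i)-\varphi$ with $\varphi$ bounded. Let $f_N(l)$ be the average of $f$ over $l+\{1,\dots,N\}^d$. Then, with $C$ independent of $l$ and $N$,
$$|f_N(l+k)-f_N(l)-m|\le C/N,\qquad |f_N(l)-f(l)|\le CN .$$
Hence $|f(tk)-tm|\le C|t|/N+2CN$ for all $t\in\Z$ and all $N$. It follows that $|t|^{-1}(tk,f(tk))\to\pm(k,m)$ as $t\to\pm\infty$. Both limits lie in the closed cone generated by $S$, so $(k,m)=0$.
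\end{proof}

For $d=1$ the role of the two faces is taken by the sets $X_\pm\subset X$ of accumulation points of $\sigma^kw$ as $k\to\pm\infty$.

\begin{lemma}\label{ends}
If $d=1$ and $X_-\cap X_+=\emptyset$, then restriction is an isomorphism $D(w)\to D(X_-)\oplus D(X_+)$.
\end{lemma}

\begin{proof}
Continuous integer-valued functions extend from $X_-\cup X_+$ to $X$. So the map is onto, and a class in its kernel is represented by a function vanishing on $X_-\cup X_+$. As a function on $\Z$, this representative has finite support. Its primitive is therefore constant near $-\infty$ and near $+\infty$, and we have to show that such functions are $w$-local.

A clopen set separating $X_+$ from $X_-$ gives a local function $\chi:\Z\to\{0,1\}$ which is $0$ near $-\infty$ and $1$ near $+\infty$. For large $N$, the product $\chi(k)\chi(k+1)\cdots\chi(k+N)$ is the characteristic function of a half-line. Its translates and the constants span all the functions in question.
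\end{proof}

\section{The regular C*-algebra and its $K$-theory}

Let $\Omega=(X\times\Z)\cup\{\infty\}$, where the sets $\{(g,j):j\ge N\}\cup\{\infty\}$ form a basis of neighbourhoods of $\infty$. The group $\Z^n$ acts on this locally compact space by
$$(k,m)\cdot(g,j)=(\sigma^kg,\;j+m-g(k)),\qquad (k,m)\cdot\infty=\infty .$$

\begin{lemma}\label{corner}
The algebra $C^*_\lambda S$ is a full corner in $C_0(\Omega)\rtimes\Z^n$.
\end{lemma}

\begin{proof}
The set $\Omega_+=\{j\ge0\}\cup\{\infty\}$ is compact and open. The set of $v$ with $v\cdot\omega\in\Omega_+$ is $\{(k,m):m\ge g(k)-j\}$ for $\omega=(g,j)$, and it is $\Z^n$ for $\omega=\infty$. Thus the translates of $\Omega_+$ cover $\Omega$ and separate its points. The orbit map $v\mapsto v\cdot(f,0)$ has dense range and pulls $\Omega_+$ back to $S$. It therefore identifies $C_0(\Omega)$ with the C*-subalgebra of $\ell^\infty\Z^n$ generated by the translates of the characteristic function $p$ of $S$. In particular, $p$ is full in the crossed product.

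The resulting representation of $C_0(\Omega)\rtimes\Z^n$ on $\ell^2\Z^n$ is faithful, because it is faithful on $C_0(\Omega)$ and the dual action is implemented by multiplication with characters. Let $U_v$ be the translation by $v$. The corner defined by $p$ is generated by the operators $pU_vp$, whose range projections correspond to the sets $S\cap(v+S)$. Finally, $pU_{s-t}p=\lambda(t)^*\lambda(s)$ for $s,t\in S$.
\end{proof}

\begin{theorem}\label{general}
Let $S$ be any proper generating subsemigroup of $\Z^n$, $n\ge2$. Write $\pi_K^j:K^j(\T^n)\to K^j(\cH)$ for the maps induced by $\pi$. There are split exact sequences
$$0\to\coker\pi_K^{i+n-1}\to K_i(C^*_\lambda S)\to\ker\pi_K^{i+n}\to0 .$$
If $S$ is pointed, then
$$K_0(C^*_\lambda S)\cong\Z[1]\oplus\coker\pi_K^{n-1},\qquad K_1(C^*_\lambda S)\cong\coker\pi_K^{n}.$$
\end{theorem}

\begin{proof}
Let $W$ be the quotient of $\Omega\times\R^n$ by $(v\cdot\omega,\zeta)\sim(\omega,\zeta+v)$. The crossed product $C_0(\Omega)\rtimes\Z^n$ is Morita equivalent to $C_0(W)\rtimes\R^n$. By Lemma \ref{corner} and Connes' Thom isomorphism \cite{Co}, we get $K_i(C^*_\lambda S)\cong K^{i+n}(W)$.

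The fixed point $\infty$ gives a copy of $\T^n$ in $W$, with retraction $q[\omega,\zeta]=\zeta \bmod \Z^n$. By naturality, restriction to this torus corresponds to the quotient map $C^*_\lambda S\to C^*(\Z^n)$. The complement of the torus is homeomorphic to $\cH\times\R$ through
$$[(g,j),(\xi,\eta)]\longmapsto([g,\xi],t),\qquad t=j+\eta-g(\xi).$$
Indeed, dividing by the last factor of $\Z^n$ leaves $X\times\R^d\times\R$ with coordinates $g,\xi,t$, and the remaining action of $\Z^d$ fixes $t$. On $\cH\times\{0\}$ the map $q$ equals $\pi$.

For $(\xi,\eta)\in[0,1]^n$ the difference $t-j$ is bounded. Therefore $W_+=\T^n\cup\{t\ge0\}$ is compact, and $W_-=\{t\le0\}$ is closed in $W$. Both $W_-$ and $W_+\setminus\T^n$ are products of $\cH$ with a closed half-line, so their $K$-theory vanishes. Consequently
$$K^*(W)\cong K^*(W\setminus W_-)=K^*(W_+,\cH\times\{0\}),$$
and restriction $K^*(W_+)\to K^*(\T^n)$ is an isomorphism with inverse $q^*$. The exact sequence of the pair becomes
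$$K^{j-1}(\T^n)\xrightarrow{\pi^*}K^{j-1}(\cH)\to K^j(W)\to K^j(\T^n)\xrightarrow{\pi^*}K^j(\cH).$$
This gives the short exact sequences. They split because $\ker\pi_K^j$ is free.

The Chern character identifies $K^*(\T^n)$ with $H^*(\T^n)$. The top class is pulled back from $S^n$ by collapsing the complement of any small ball. The image of $\pi$ is a finite union of $d$-dimensional cells and so misses a ball. Hence $\pi^*$ annihilates the top class. If $S$ is pointed, Lemma \ref{pointed} shows that this class generates the whole kernel. The image of $K_*(C^*_\lambda S)$ in $K_*(C^*\Z^n)$ is then an infinite cyclic group in degree $0$. It contains the indivisible element $[1]$, so it is generated by $[1]$.
\end{proof}

For a compact connected metrizable space of dimension at most $2$, the rank and the first Chern class identify $K^0$ with $\Z\oplus H^2$, and the determinant identifies $K^1$ with $H^1$. For $\T^3$ the same is true, except that the determinant has kernel $\Z$. Writing $\pi^j$ for the map induced on $H^j$, we obtain the following.

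\begin{corollary}\label{three}
If $n=3$, then
\begin{align*}
K_0(C^*_\lambda S)&\cong\Z\oplus\ker\pi^1\oplus D(w)/\langle u,[w^1],[w^2]\rangle,\\
K_1(C^*_\lambda S)&\cong\ker\pi^2\oplus\coker\pi^1 .
\end{align*}
\end{corollary}

Recall that the first \v Cech cohomology group of a compact space is torsion-free. For a subgroup $E$ of a torsion-free abelian group $D$, the Tor sequence gives
\begin{equation}\label{tor}
\Tors(D/E)\cong\ker\big(E\otimes\Q/\Z\to D\otimes\Q/\Z\big).
\end{equation}

Now let $n=2$. For $r\in\N$, let $F_r\subset\Z^2$ be the subgroup generated by the vectors $(l-k,f(l)-f(k))$ for which $w_{k+i}=w_{l+i}$ whenever $|i|\le r$. These vectors join points of the boundary which have the same surroundings. The groups $F_r$ are non-zero and decrease with $r$.

\begin{theorem}\label{two}
Let $S$ be any proper generating subsemigroup of $\Z^2$, with boundary word $w$. Then
$$K_0(C^*_\lambda S)\cong\Z[1]\oplus D(w)/\langle u,[w]\rangle .$$
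If all $F_r$ have rank two, which is the case when $S$ is pointed, then
$$K_1(C^*_\lambda S)=0,\qquad \Tors K_0(C^*_\lambda S)\cong\bigcup_r\Hom(\Z^2/F_r,\Q/\Z)\subset(\Q/\Z)^2 .$$
Otherwise $K_1(C^*_\lambda S)\cong\Z$, and $\Tors K_0(C^*_\lambda S)$ embeds in $\Q/\Z$.
\end{theorem}

\begin{proof}
We have $K^0(\cH)=\Z$ and $K^1(\cH)=D(w)$. Thus $\pi_K^0$ is onto with infinite cyclic kernel, which corresponds to $\Z[1]$ as before. Theorem \ref{general} and \eqref{top} give the formula for $K_0$ and show that $K_1\cong\ker\pi^1$. For pointed $S$ this is zero by Lemma \ref{pointed}.

Let $\Gamma$ be an abelian group. The map $\pi^1\otimes\Gamma$ sends $\theta\in\Hom(\Z^2,\Gamma)$ to the class of the function $k\mapsto\theta(1,w_k)$. This class vanishes if and only if the primitive $k\mapsto\theta(k,f(k))$ is $w$-local, that is, if and only if $\theta$ vanishes on some $F_r$. For $\Gamma=\Z$ this computes $K_1$. For $\Gamma=\Q/\Z$ it computes the torsion when $\pi^1$ is injective, by \eqref{tor}. When $\pi^1$ is not injective, its image is infinite cyclic, and \eqref{tor} gives the last assertion.
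\end{proof}

\begin{remark}
Here is how the theorem of \cite{Cu} follows. Let $S$ be finitely generated and pointed. Let $a_+=(p,q)$, $p>0$, be the asymptotic generator of the right-hand face, so that this face is a cofinite subset of $\N a_+$. The function $\delta(k)=pf(k)-qk$ is non-negative, and $\delta(k+Np)\le\delta(k)$ for all large $N$. Hence $\delta$ is eventually periodic with periods $Np$ and $(N+1)p$, and so with period $p$. For large $k$ it vanishes exactly on $p\Z$.

It follows that $X_+$ is a single orbit of length $p$, that $D(X_+)=\Z$, and that $\theta\in\Hom(\Z^2,\Z)$ maps to $\theta(a_+)$. The same holds, up to sign, on the left. The two orbits have different slopes, so Lemma \ref{ends} applies and gives $K_0\cong\Z\oplus\Z^2/(\Z a_-+\Z a_+)=\Z\oplus S/F$.
\end{remark}

\section{Semigroups with prescribed $K$-theory}

We build boundary words by repeated concatenation. By a \emph{tower} we mean a sequence of finite alphabets $\cA_0,\cA_1,\dots$, each with two distinguished letters $a_j\ne b_j$, such that the letters of $\cA_{j+1}$ are distinct words over $\cA_j$ of the form
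\begin{equation}\label{form}
a_j^{\,p}\,U\,b_j^{\,q},\qquad p,q\ge1 .
\end{equation}
Here the letters occurring in $U$ are to be exactly those different from $a_j,b_j$. Every letter of $\cA_j$ expands to a word over $\cA_0$, which we denote by the same symbol. The \emph{limit} of the tower is the bi-infinite word $x$ such that, for all $j$, the word $x_0x_1\cdots$ begins with $a_j$ and $\cdots x_{-2}x_{-1}$ ends with $b_j$.

The next lemma is a form of the usual computation of a dimension group, compare \cite{HPS}, \cite{DHS}.

\begin{lemma}\label{tower}
The limit $x$ of a tower is uniformly recurrent, and $D(x)=\varinjlim\Map(\cA_j,\Z)$. The connecting maps sum a function over the letters of a word.
\end{lemma}

\begin{proof}
The word $x$ comes with nested decompositions into blocks labelled by $\cA_j$, and all labels occur. The cut points of level $j+1$ are exactly the places where a block $b_j$ is followed by a block $a_j$. By induction, the cut points and labels of each level are $x$-local. Every factor of $x$ lies in some $b_ja_j$, so it recurs with bounded gaps.

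To $\varphi\in\Map(\cA_j,\Z)$ associate the local function which has the value $\varphi(c)$ at the first position of each block labelled $c$, and is $0$ elsewhere. A local function with sum zero over each block of some level has a local primitive. Hence these maps define a homomorphism from the direct limit to $D(x)$.

Every cut point of level $j+1$ is surrounded by the word $b_ja_j$, and the lengths of $a_j$ and $b_j$ tend to infinity. So the sum of a given local function over a block of high level depends only on the label. This proves surjectivity. For the same reason, a local primitive has the same value at all cut points of a high level. The sums of its increments over the blocks of that level then vanish, which proves injectivity.
\end{proof}

\begin{lemma}\label{cyclic}
For every subgroup $T\subset\Q/\Z$ there is a uniformly recurrent $y\in\{0,1,2,3\}^\Z$, taking the value $0$, with $D(y)/\Z u\cong T$.
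\end{lemma}

\begin{proof}
If $T$ is finite, take a word of least period $|T|$. Otherwise write $T=\bigcup_j(m_1\cdots m_j)^{-1}\Z/\Z$ with all $m_j\ge6$. We use alphabets of four letters. If $\cA_{j-1}=\{a,b,c,e\}$ with distinguished letters $a,b$, let $\cA_j$ consist of the four words $a^{m_j-5}Ub$, where $U$ is a rearrangement of $ccce$. Distinguish any two of them. The connecting map has its image in the constant functions and multiplies constants by $m_j$. Thus $D(y)=\bigcup_j(m_1\cdots m_j)^{-1}\Z$ with $u=1$.
\end{proof}

We now need towers whose limit is the boundary word of a semigroup. For a finite word $z$ over $\{0,1\}$, let $|z|$ be its length, $h(z)$ the number of ones, and $h(z)/|z|$ its \emph{slope}.

\begin{definition}
Consider a finite family of non-empty binary words with two distinguished members $a,b$, of slopes $\alpha>\beta$. It is \emph{extremal} if every factor $z$ of every concatenation of its members satisfies
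\begin{equation}\label{ext}
h(z^-)\le h(z)\le h(z^+).
\end{equation}
Here $z^-$ is the suffix of $\cdots bbb$ and $z^+$ is the prefix of $aaa\cdots$, both of length $|z|$.
\end{definition}

\begin{lemma}\label{step}
Given an extremal family, let $Q_i=A_iU_iB_i$ for $1\le i\le r$, where $A_i$ is a power of $a$, $B_i$ is a power of $b$, and $U_i$ is a concatenation of members of the family. Let $M$ be an upper bound for $|a|$, $|b|$ and all $|U_i|$. Put $\gamma=\alpha-\beta$ and $L=8M/\gamma$. Assume that all the numbers
$$|A_i|,\qquad |B_i|,\qquad |A_i|-|A_{i+1}|,\qquad |B_{i+1}|-|B_i|$$
are at least $L$. Then \eqref{ext} holds for the family $Q_1,\dots,Q_r$, with $Q_1,Q_r$ in place of $a,b$.
\end{lemma}

\begin{proof}
Reversing all words and exchanging $0$ and $1$ interchanges the two inequalities and preserves the hypotheses. So it suffices to prove the upper bound. Fix a bi-infinite concatenation of the $Q_i$. Let $z$ be a window of length $k$ in it, and let $h_k$ be the number of ones among the first $k$ letters of $Q_1Q_1\cdots$. We have to show $h(z)\le h_k$.

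We first restrict the length. Put $N=|Q_1|$. Cutting $z$ into pieces of length $N$ and a remainder, we may assume $k\le N$. For $k\le|A_1|$ the claim is part of \eqref{ext} for the given family. The case $|A_1U_1|<k<N$ follows from the case $k=N$. Indeed, if we prolong $z$ to length $N$, the added piece has at least as many ones as the suffix of $B_1$ of length $N-k$.

Two cases remain. If $|A_1|<k\le|A_1U_1|$, put $s=0$. If $k=N$, put $s=|B_1|$. In both cases
$$k\ge|A_1|+s,\qquad h_k\ge\alpha k-\gamma s-M .$$
Every factor $z'$ satisfies $h(z')\le\alpha|z'|+M$, and a factor of a power of $b$ satisfies $h(z')\le\beta|z'|+M$. Call $z$ \emph{light} if it contains one or two disjoint factors of powers of $b$ with total length at least $s+L-2M$. Cutting a light window into at most five pieces, and using $\gamma\le1$, we get
$$h(z)\le\alpha k-\gamma(s+L-2M)+5M\le\alpha k-\gamma s-M\le h_k .$$

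Next we restrict the position. Suppose that $z$ starts inside some $A_i$, and move it left to the beginning of $A_i$. It gains a prefix of $aaa\cdots$ and loses a factor of the same length, so $h(z)$ does not decrease. Suppose that $z$ starts inside some $B_i$, and move it right until it starts just after $B_i$. It loses a suffix of $\cdots bbb$ and gains a factor of the same length, so again $h(z)$ does not decrease. (If the displacement exceeds $k$, the two pieces overlap and their common part cancels.) Thus we may assume that $z$ starts at the beginning of some $Q_i$ or inside some $U_i$.

Let $z$ start at the beginning of $Q_i$. If $i=1$, then $h(z)=h_k$. If $i>1$, then $z$ covers at least $\min(|B_i|,k-|A_i|-M)\ge s+L-M$ letters of $B_i$, so it is light.

Let $z$ start inside $U_i$. It covers at least $\min(|B_i|,k-M)$ letters of $B_i$, so it is light if $i>1$ or $s=0$. This leaves $i=1$ and $k=N$. Let $Q_{i'}$ be the next word in the concatenation. If $i'=1$, then $z$ is a cyclic permutation of $Q_1$, and $h(z)=h_k$. If $i'>1$, then
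$$N-|B_1|-|A_{i'}|-2M\ge L-2M .$$
So $z$ contains all of $B_1$ and at least $L-2M$ letters of $B_{i'}$, and it is light.
\end{proof}

The hypotheses of Lemma \ref{step} leave enough room to prescribe the connecting maps.

\begin{lemma}\label{basis}
Let $\cA$ be an alphabet whose letters expand to an extremal family. Let $\Lambda$ be a free abelian group of finite rank $r\ge3$, and let $\tau:\Lambda\to\Z\cA$ have finite cokernel. Then there are a basis $\epsilon_1,\dots,\epsilon_r$ of $\Lambda$ and distinct words $Q_1,\dots,Q_r$ over $\cA$ of the form \eqref{form} such that
\begin{enumerate}
\item $\tau(\epsilon_i)$ is the sum of the letters of $Q_i$;
\item the $Q_i$ form an extremal family with distinguished members $Q_1,Q_r$.
\end{enumerate}
The slopes of $Q_1,Q_r$ can be taken arbitrarily close to $\alpha,\beta$.
\end{lemma}

\begin{proof}
Let $o\in\Z\cA$ be the sum of the letters other than $a,b$, and let $C$ be their total length. Fix an integer $P>\max(r,8C/\gamma)$, where $\gamma=\alpha-\beta$. Let $v_1,\dots,v_r$ be equally spaced points on the segment from
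$$v_1=P^2a+o+Pb\qquad\text{to}\qquad v_r=Pa+o+P^2b .$$
Lift $v_1$ and $v_r$ to $\Lambda\otimes\Q$, interpolate linearly, and clear denominators. This gives $z_1,\dots,z_r\in\Lambda$ and an integer $c\geq1$ with $\tau(z_i)=cv_i$. The $z_i$ span a group of rank at most $2$, so they are the columns of a singular $r\times r$ integer matrix $Z$.

The Smith normal form of $Z$ has last diagonal entry $0$. After a cyclic permutation of its columns we get $Z=VNV'$, where $V,V'\in GL(r,\Z)$ and $N$ is strictly upper triangular. Hence
$$VV'+tZ=V(1+tN)V'\in GL(r,\Z)\qquad\text{for all }t\in\Z .$$
Let the $\epsilon_i$ be the columns of this matrix. Then $\tau(\epsilon_i)=tcv_i+O(1)$ as $t\to\infty$.

For large $t$ all coefficients of $\tau(\epsilon_i)$ are positive, and we choose $Q_i$ of the form \eqref{form} satisfying (1). In Lemma \ref{step} we may take $M=tcC+O(1)$, while the numbers required to be at least $L$ are at least $tcP+O(1)$. So that lemma applies for large $t$, and the $Q_i$ are distinct. If first $t\to\infty$ and then $P\to\infty$, the slopes of $Q_1$ and $Q_r$ tend to $\alpha$ and $\beta$.
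\end{proof}

We will use the standard fact that every subgroup of $(\Q/\Z)^r$ is isomorphic to a direct sum of $r$ subgroups of $\Q/\Z$. Indeed, each primary part is a sum of at most $r$ cyclic or quasicyclic groups.

\begin{theorem}\label{range}
For an abelian group $G$ the following are equivalent.
\begin{enumerate}
\item $G\cong K_0(C^*_\lambda S)/\Z[1]$ for some subsemigroup $S$ of $\Z^2$.
\item $G$ is countable and $\Tors G$ embeds in $(\Q/\Z)^2$.
\item There is a subsemigroup $S$ of $\N^2$, generating $\Z^2$, with
$$K_0(C^*_\lambda S)\cong\Z[1]\oplus G,\qquad K_1(C^*_\lambda S)=0 .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1). Theorem \ref{two} shows that (1) implies (2); in the excluded cases, where $S$ is a group or has rank one, $G$ is $0$ or $\Z$. Now assume (2).

Suppose first that $G$ is not a torsion group. Extend the embedding of $\Tors G$ to a homomorphism $\chi:G\to(\Q/\Z)^2$, and put
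$$D=\{(g,v)\in G\times\Q^2:\chi(g)=v+\Z^2\},\qquad D_0=\{0\}\times\Z^2 .$$
Then $D$ is torsion-free, $D/D_0\cong G$, and the rank of $D$ is at least $3$. Write $D$ as the union of finitely generated groups $D_0\subset D_1\subset\cdots$, where $D_1$ has rank at least $3$ and the inclusions need not be strict. Put $\Lambda_j=\Hom(D_j,\Z)$. The restriction maps $\Lambda_{j+1}\to\Lambda_j$ have finite cokernel.

Start with the extremal family $\cA_0=\{1,0\}$, where $a_0=1$ and $b_0=0$, and identify it with a basis of $\Lambda_0$. Repeated use of Lemma \ref{basis} gives a tower in which each $\cA_j$ is an extremal family and is identified with a basis of $\Lambda_j$. We can keep the slope of $a_j$ above $1/2$ and the slope of $b_j$ below $1/3$. The connecting maps between the groups $\Map(\cA_j,\Z)=D_j$ are the given inclusions. By Lemma \ref{tower}, the limit $w$ of the tower satisfies $D(w)=D$ and $\langle u,[w]\rangle=D_0$.

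Define $f$ by $f(0)=0$ and $f(k+1)-f(k)=w_k$. Applying \eqref{ext} at a level where $|a_j|,|b_j|\ge k$, we get
$$-f(-k)\le f(l+k)-f(l)\le f(k)\qquad(k\ge0,\ l\in\Z).$$
This says that $f$ is subadditive. By Fekete's lemma and the bounds on the slopes, $\inf_{k>0}f(k)/k\ge1/2$ and $\inf_{k>0}f(-k)/k\ge-1/3$. Hence $f(k)\ge\max(k/2,k/3)$ for all $k$. The unimodular map $(k,m)\mapsto(2m-k,3m-k)$ therefore carries the semigroup defined by $f$ into $\N^2$. Theorem \ref{two} gives (3).

Suppose now that $G$ is a torsion group. Write $G\cong T_-\oplus T_+$ with $T_\pm\subset\Q/\Z$, and choose words $y^\pm$ for $T_\pm$ by Lemma \ref{cyclic}. Put $f(0)=0$ and
$$f(k)=\max(k,0)+3+y^\pm_k\qquad\text{for }\pm k>0 .$$
A function which vanishes at $0$ and otherwise has values in $[3,6]$ is subadditive. So $f$ is subadditive, and its semigroup lies in $\{m\ge\max(k,0)\}\cong\N^2$.

The words in $X_+$ have average $1$ and those in $X_-$ have average $0$, so these sets are disjoint. The word $y^\pm$ takes its minimum $0$ with bounded gaps, and is therefore a local function of its increments. Hence $X_\pm\cong X(y^\pm)$. By Lemma \ref{ends}, $D(w)=D(y^-)\oplus D(y^+)$. Under this identification the classes $u$ and $[w]$ become $(u,u)$ and $(0,u)$. The quotient by them is $T_-\oplus T_+$, and Theorem \ref{two} again gives (3).
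\end{proof}

\begin{remark}
By Lemma \ref{corner}, the kernel of $C^*_\lambda S\to C(\T^2)$ is stably isomorphic to $C(X)\rtimes\Z$. In the first construction $X$ is infinite and minimal, so this kernel is simple. In the situation of \cite{Cu} it contains the compact operators as a proper ideal.
\end{remark}

\section{Torsion in higher dimensions}

The examples in this section use half-spaces with a pattern on their boundary.

\begin{lemma}\label{half}
Let $y:\Z^d\to\{0,\dots,c\}$ have a zero in every sufficiently large cube. Assume that $R(y)$ contains no non-zero function of finite support. Put $f(0)=0$, and $f(k)=c+1+y_k$ for $k\ne0$. Then $f$ is subadditive and is local for its boundary word $w$. Moreover, all $[w^i]$ vanish, and $D(w)/\Z u\cong\Z\oplus D(y)/\Z u$.
\end{lemma}

\begin{proof}
Subadditivity follows from $2c+1\le2(c+1)$. The origin is the only point where $w^1>c$, so functions of finite support are $w$-local. The increments of $y$ are then $w$-local. So is $y$, because $y_k=\max_{l\in B}(y_k-y_{k+l})$ for a large cube $B$. Thus $f$ is $w$-local, and $[w^i]=0$. Conversely, a $w$-local function agrees with a $y$-local one outside a finite set. Hence $R(w)=C_c(\Z^d,\Z)\oplus R(y)$, and we pass to coinvariants.
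\end{proof}

For an extension of Cantor minimal systems, Glasner and Host \cite{GH} described the torsion in the quotient of the dimension groups by intermediate compact abelian group extensions. We need examples of this kind in which both systems are subshifts.

\begin{lemma}\label{pair}
Let $T$ be a countable torsion abelian group. There are $x,\varepsilon\in\{0,1\}^\Z$ such that $x'=(x,\varepsilon)$ is uniformly recurrent, $D(x)$ is free of infinite rank, the map $D(x)\to D(x')$ is injective, and $\Tors(D(x')/D(x))\cong T$.
\end{lemma}

\begin{proof}
The proof of Theorem \ref{range}, with $G$ free of infinite rank, gives a uniformly recurrent binary word $x$ with $D(x)$ free of infinite rank. Then $Y=X(x)$ is a minimal Cantor system. Embed $T$ in $\Theta=D(x)\otimes\Q/\Z$. A section $D(x)\to C(Y,\Z)$ gives representatives $c_t\in C(Y,\Q/\Z)$ which depend additively on $t\in\Theta$. Together they form a continuous map $c$ from $Y$ to the compact dual group $\widehat\Theta$.

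Consider the skew product $(y,\chi)\mapsto(\sigma y,\chi+c(y))$ on $Y\times\widehat\Theta$. By the classical criterion \cite{Pa}, it is minimal unless $c_t=\psi\circ\sigma-\psi$ for some $t\ne0$ and some continuous $\psi:Y\to\R/\Z$. In that case, if $Nt=0$, the function $N\psi$ would be constant. After subtracting a constant, $\psi$ would take values in $N^{-1}\Z/\Z$, which would give $t=0$. So the skew product is minimal. Write the orbit of $(x,0)$ as $z_k=(\sigma^kx,(\psi_t(k))_{t\in\Theta})$. Each $\psi_t$ takes finitely many values and is a primitive of $k\mapsto c_t(\sigma^kx)$.

Choose disjoint non-empty clopen sets $V_t\subset Y$, $t\in T$, which cover the orbit of $x$. For infinite $T$ we get them by partitioning the complement of one point outside the orbit. If $\sigma^kx\in V_t$, put $\varepsilon_k=1$ when $\psi_t(k)=0$, and $\varepsilon_k=0$ otherwise. Each coordinate of $x'$ is thus decided by a clopen condition involving only one $t\in T$. Therefore
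\begin{equation}\label{return}
z_{k_i}\to(x,\chi)\text{ with }\chi|_T=0\quad\Longrightarrow\quad\sigma^{k_i}x'\to x' .
\end{equation}
For $\chi=0$, this and minimality show that $x'$ is uniformly recurrent. An element of $R(x)$ which vanishes in $D(x')$ has a bounded primitive. By the Gottschalk--Hedlund theorem \cite{GoH}, the primitive extends continuously to $Y$. So $D(x)\to D(x')$ is injective.

By \eqref{tor}, the torsion of $D(x')/D(x)$ is isomorphic to the group of $t\in\Theta$ for which $\psi_t$ is $x'$-local. Let $t\in T$. The set of $k$ with $\sigma^kx\in V_t$ and $\varepsilon_k=1$ is $x'$-local, and it has bounded gaps by minimality. The function $\psi_t$ vanishes on this set and has local increments, so it is local.

Let $t\notin T$. Choose $\chi\in\widehat\Theta$ with $\chi|_T=0$ and $\chi(t)\ne0$, and choose $k_i$ with $z_{k_i}\to(x,\chi)$. Then $\sigma^{k_i}x'\to x'$ by \eqref{return}, whereas $\psi_t(k_i)\to\chi(t)\ne\psi_t(0)$. So $\psi_t$ is not local.
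\end{proof}

\begin{lemma}\label{any}
For every countable torsion abelian group $T$ there is a generating subsemigroup $S\subset\Z^3$ such that $\Tors K_0(C^*_\lambda S)\cong T$ and $K_1(C^*_\lambda S)$ is torsion-free.
\end{lemma}

\begin{proof}
Take $x$ and $\varepsilon$ from Lemma \ref{pair}, and put
$$y_{(k,l)}=\begin{cases}x_k&l>0,\\ 2+x_k+2\varepsilon_k&l=0,\\ 0&l<0.\end{cases}$$
The row $l=0$ is recognized by the condition $y\ge2$. The half-plane $l>0$ is recognized by the occurrence of the value $1$ in a long horizontal window. Therefore $R(y)$ is the direct sum of the constants and a module $R'$. It consists of the functions whose rows $\varphi_l$ lie in $R(x')$, vanish for $l\ll0$, and equal a fixed $\varphi_\infty\in R(x)$ for $l\gg0$. Since $x'$ is uniformly recurrent, $y$ satisfies the hypotheses of Lemma \ref{half}. Let $S$ be the resulting semigroup.

The map
$$R'\to R(x)\oplus R(x')/R(x),\qquad\varphi\mapsto\Big(\varphi_\infty,\ \sum_l\big(\varphi_l\bmod R(x)\big)\Big)$$
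is onto. Its kernel consists of the functions with finitely many non-zero rows whose sum lies in $R(x)$. These are exactly the vertical differences $(\varphi_{l+1}-\varphi_l)_l$ of elements of $R'$. Dividing also by the horizontal differences, we get
$$D(y)/\Z u\cong D(x)\oplus D(x')/D(x).$$
By Lemma \ref{half} and Corollary \ref{three}, the torsion of $K_0$ is $T$.

Since $f$ is local, $\pi^1$ annihilates the third coordinate class. The zero function is a fixed point in $X$ and gives a torus $\T^2\subset\cH$. Restriction to this torus maps the image of $\pi^1$ isomorphically onto $H^1(\T^2)$. Hence $\coker\pi^1$ is a direct summand of the torsion-free group $H^1(\cH)$. By Corollary \ref{three}, $K_1$ is torsion-free.
\end{proof}

\begin{theorem}\label{torsion}
As $S$ runs through the generating subsemigroups of $\Z^n$, the torsion subgroups of $K_0(C^*_\lambda S)$ and of $K_1(C^*_\lambda S)$ each run, up to isomorphism, through exactly the following abelian groups.
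\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & $\Tors K_0$ & $\Tors K_1$\\ \hline
$n=2$ & subgroups of $(\Q/\Z)^2$ & $0$\\
$n=3$ & all countable torsion groups & subgroups of $(\Q/\Z)^3$\\
$n\ge4$ & all countable torsion groups & all countable torsion groups
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The algebras are separable, so their $K$-groups are countable. The first row follows from Theorems \ref{two} and \ref{range}, and Lemma \ref{any} settles $K_0$ for $n=3$. For $n\ge4$, take $S$ from that lemma and form $S\times\Z\times\N^{n-4}$. This tensors the algebra with $C(\T)$ and with copies of the Toeplitz algebra. Both $K$-groups become $K_0(C^*_\lambda S)\oplus K_1(C^*_\lambda S)$, whose torsion is $T$.

It remains to treat $K_1$ for $n=3$. By Corollary \ref{three}, its torsion is that of $\coker\pi^1$. The image of $\pi^1$ is free of rank at most $3$, so this torsion embeds in $(\Q/\Z)^3$ by \eqref{tor}.

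Conversely, let $T=T'\oplus T''$ with $T'\subset(\Q/\Z)^2$ and $T''\subset\Q/\Z$. Theorem \ref{range} gives a subadditive function $f'$ on $\Z$ with $D(w')/\langle u,[w']\rangle\cong T'$. Lemmas \ref{cyclic} and \ref{half} give a subadditive function $f''$ on $\Z$ with $[w'']=0$ and $D(w'')/\Z u\cong\Z\oplus T''$. Put $f(k,l)=f'(k)+f''(l)$. The hull for $f$ is the product of the two hulls, so $H^1(\cH)=D(w')\oplus D(w'')$. The three coordinate classes pull back to $(u,0)$, $(0,u)$ and $([w'],0)$. Hence $\coker\pi^1\cong T'\oplus\Z\oplus T''$, whose torsion is $T$.
\end{proof}

\end{document}
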